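\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\mmse}{mmse}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{The Bayes risk of the linearly transformed spiked model\\ with arbitrary transforms and general priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

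\begin{abstract}
In the linearly transformed spiked model, low-rank signals $X_i$ are seen only through
\[
Y_i=A_iX_i+\ep_i,\qquad i=1,\dots,n.
\]
How small can the prediction error be when every predictor is allowed? We answer this for Gaussian noise, deterministic transforms that need not commute, and a large class of non-Gaussian priors. The class includes discrete mixtures and latent choices among several transforms.

The answer follows from a more general theorem. Consider any system of noisy quadratic measurements with bounded signal strength, in which each measurement is weak. We prove that the mutual information is given by a replica-symmetric formula whose order parameter is a full covariance matrix. The bound is non-asymptotic and requires no symmetry, block structure or randomness of the measurements.

We deduce the Bayes risk for every quadratic loss when arbitrarily weak side information is available. For denoising and for randomly missing data, no side information is needed. These risk formulas hold outside a set of signal strengths of vanishing measure.
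\end{abstract}

\section{Introduction}

In the \emph{linearly transformed spiked model} of \citet{DLS}, one observes
\begin{equation}\label{ltsm}
Y_i=A_iX_i+\ep_i,\qquad X_i=p^{-1/2}\sum_{k=1}^r\ell_k^{1/2}z_{ik}u_k,\qquad i=1,\dots,n.
\end{equation}
The transforms $A_i\in\R^{q_i\times p}$ are known. The scores $z_{ik}$ and the components $u_k\in\R^p$, scaled here to have entries of order one, are not. The task is to predict the $X_i$ when $n$ and $p$ are large and the noise is much stronger than any single signal.

\citet{DLS} found the best singular value shrinker of the normalized backprojected data, assuming that the matrices $A_i^\top A_i$ commute. They note that the optimal predictor is unknown, and they leave the non-commuting case open. Both issues belong to one question: for given transforms and a given kind of signal, what is the least error that any method can achieve?

We answer this question when the noise is Gaussian and the distributions of the scores and components are known. These distributions may be far from Gaussian. This matters, because a discrete or sparse prior can make prediction possible where second moments suggest that it is not.

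The difficulty is that the problem has no low-dimensional summary. Existing proofs for non-Gaussian priors describe the posterior by a bounded number of overlaps with the truth, or reduce to that case by approximation. Here each sample sees the components through its own matrix, and the relevant object is their full error covariance. We show how to work with that matrix directly.

\subsection{Motivation}

\subsubsection{Heterogeneity in cryo-EM}
In cryo-electron microscopy, $X_i$ is the shape of one molecule and $A_i$ rotates, projects and blurs it \citep{KKS}. A sample often contains a few distinct conformations, so the scores are discrete. Projections of a discretized volume along different directions need not commute. Also, $q_i$ is of order $p^{2/3}$, so the transforms retain a vanishing fraction of the dimensions.

\subsubsection{Unknown transforms}
The transform may be known only up to a short list $A_{i1},\dots,A_{ir}$, for instance when a viewing direction is ambiguous. Then $Y_i=\sum_k z_{ik}A_{ik}u+\ep_i$, where $z_i$ is the indicator vector of the true choice. This prior cannot be replaced by a Gaussian one without changing the problem.

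\subsubsection{Missing data and deconvolution}
Here the transforms commute, but the sampling rates or filters may vary irregularly from sample to sample. The components often have structure, such as sparsity in a basis unrelated to the transforms.

\subsubsection{Spiked matrices with structured noise}
A low-rank matrix observed in correlated Gaussian noise becomes, after whitening, a collection of linear measurements of that matrix in white noise. Variance profiles, multi-view data and separable noise covariances are special cases. They have so far been studied one at a time.

\subsection{Our contributions}

\begin{enumerate}
\item We determine the mutual information for arbitrary deterministic quadratic measurements of a high-dimensional vector with a general prior (Thm.~\ref{main}). This is the main result.
\item We deduce the optimal error covariance in nuclear norm, and the Bayes risk for quadratic losses (Thm.~\ref{risk}).
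\item We specialize these results to model \eqref{ltsm} and to unknown transforms (Thm.~\ref{spiked}). The rank may grow, and $q_i/p$ may vanish.
\item We apply the formula to missing data and to discrete heterogeneity (Sec.~\ref{apps}).
\end{enumerate}
The results concern the optimal risk. We do not give an efficient algorithm attaining it. For sparse priors none is believed to exist in part of the parameter range, even when $A_i=I$ \citep{LKZ}.

\section{Computing the optimal risk}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms, and $\ip AB=\tr A^\top B$. The letter $g$ denotes an independent standard Gaussian vector. For a random vector $w$ and a matrix $Q\succeq0$, let
\[
\cI_w(Q)=I(w;Q^{1/2}w+g),\qquad \cV_w(Q)=\E\Cov(w\mid Q^{1/2}w+g).
\]
These are the information and the optimal error covariance in a linear model with signal-to-noise matrix $Q$. We write $\mmse(w\mid y)=\E\|w-\E[w\mid y]\|^2$.

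\subsection{The formula}\label{formula}

We state the formula for a slightly larger model:
\begin{equation}\label{bil}
Y_i=\sum_{k=1}^r z_{ik}A_{ik}u+\ep_i,\qquad X_i=\sum_{k=1}^r z_{ik}B_{ik}u.
\end{equation}
The matrices $A_{ik}$ and $B_{ik}$ are known, and the $B_{ik}$ specify what is to be predicted. The vectors $z_1,\dots,z_n,u$ and the standard Gaussian noise vectors $\ep_i$ are independent, and $\E u=0$. Model \eqref{ltsm} is the case $u=(u_1,\dots,u_r)$, $B_{ik}u=(\ell_k/p)^{1/2}u_k$ and $A_{ik}=A_iB_{ik}$.

\begin{enumerate}
\item \emph{Input}: the matrices $A_{ik},B_{ik}$ and the priors. Put $\Omega_i=\E z_iz_i^\top$ and $\Sigma_u=\Cov(u)$.
\item For $r\times r$ matrices $m=(m_1,\dots,m_n)$ with $m_i\succeq 0$, define
\[
Q_A(m)=\sum_{i,k,l}(m_i)_{kl}A_{ik}^\top A_{il},\qquad M=\Sigma_u-\cV_u(Q_A(m)),\qquad (S_i)_{kl}=\tr(A_{ik}MA_{il}^\top).
\]
\item Solve the equations $m_i=\Omega_i-\cV_{z_i}(S_i)$, $i=1,\dots,n$.
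\item Among the solutions, choose one that minimizes
\[
\Phi=\cI_u(Q_A(m))+\sum_i\cI_{z_i}(S_i)+\tfrac12\ip{\Sigma_u-M}{Q_A(\Omega-m)}.
\]
\item \emph{Output}: the information $\Phi$ and the total risk
\begin{equation}\label{out}
\ip{\Sigma_u}{Q_B(\Omega)}-\ip{M}{Q_B(m)}.
\end{equation}
\end{enumerate}

The functions of $z_i$ are $r$-dimensional integrals. For $u\sim N(0,I)$ we have $\cI_u(Q)=\frac12\log\det(I+Q)$ and $\cV_u(Q)=(I+Q)^{-1}$. For independent entries and diagonal $Q$, these functions reduce to scalar integrals. For other priors the formula reduces the problem to the linear model for $u$, which it does not solve further.

\subsection{Motivation I: two linear problems}

If the scores were known, we would observe $u$ in a linear model with signal-to-noise matrix $Q_A(z_1z_1^\top,\dots,z_nz_n^\top)$. The formula replaces $z_iz_i^\top$ by $m_i$, the part of its mean that the data explain. In the same way, $z_i$ is observed in a linear model in which $uu^\top$ is replaced by its explained part $M$. Step 3 makes the two descriptions consistent. When there are several consistent descriptions, Step 4 selects the true one.

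In model \eqref{ltsm} with $r=1$ and standardized priors, the risk per sample is
\[
\ell\Big(1-\frac{\tr M}{p}\cdot\frac{\sum_i m_i}{n}\Big).
\]
The two averages take the place of the squared cosines in the shrinkage risk of \citet{DLS}.

\subsection{Motivation II: quadratic measurements}

Each entry of $Y_i$ is a quadratic polynomial in the unknowns $(z,u)$, plus noise. The proof uses nothing else about the model. We therefore treat arbitrary quadratic measurements, and return to \eqref{bil} in Sec.~\ref{back}.

\section{Derivation of the formula}

\subsection{The mutual information of quadratic measurements}

Let $x\in\R^d$, $d\ge3$, have mean zero and covariance $\Sigma$. We observe
\begin{equation}\label{quad}
y_a=s_a(x)+\ep_a,\qquad s_a(x)=b_a^\top x+\tfrac12\big(x^\top C_ax-\tr C_a\Sigma\big),\qquad a=1,\dots,N.
\end{equation}
The $\ep_a$ are independent standard Gaussian variables, independent of $x$. The vectors $b_a$ and the symmetric matrices $C_a$ are known, and we call them the \emph{design}. Define
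\[
L=\sum_ab_ab_a^\top,\qquad \cS(F)=\sum_aC_aFC_a\quad(F\in\R^{d\times d}).
\]
The map $\cS$ is self-adjoint and preserves positive semidefiniteness. Our conditions involve a constant $K\ge1$ and a number $v\in[d^{-1/2},1]$.

\begin{enumerate}
\item {\bf Prior.} The vector $x$ consists of independent blocks, of any dimensions. Each block either has norm at most $K$, or is the image of a standard Gaussian vector under a $K$-Lipschitz map.
\item {\bf Bounded signal strength.} $\|L\|\le K$ and $\|\cS(I)\|\le K$.
\item {\bf Weak measurements.} The $N\times N$ matrix $(\ip{C_a}{C_{a'}})_{a,a'}$ has norm at most $Kv^2$.
\end{enumerate}

Condition 1 allows discrete, sparse and Gaussian entries, which need not be identically distributed. It also allows strongly log-concave vectors \citep{Caf} and the outputs of Lipschitz generative networks, whose entries may be highly dependent. A known change of basis can be absorbed into the design.

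Condition 2 places us in the regime where the error is of the same order as the signal. Condition 3 says that no normalized combination of the quadratic measurements is informative on its own. The quantities $\|\cS(I)\|^{1/2}$ and $v$ are the parameters that govern the spectrum of $\sum_a\ep_aC_a$ in the work of \citet{BBvH}. In the standard spiked model $v$ is of order $d^{-1/2}$. We will only need
\[
\delta=v^{1/20}\log d
\]
to be small. We have not optimized the exponent.

On the set $\cD=\{V:0\preceq V\preceq\Sigma\}$, define
\[
\cQ(V)=L+\cS(\Sigma-V),\qquad \Phi(V)=\cI_x(\cQ(V))+\tfrac14\ip V{\cS(V)}.
\]
We call $V\in\cD$ a \emph{fixed point} if $V=\cV_x(\cQ(V))$. It is \emph{optimal} if it minimizes $\Phi$ among the fixed points.

\begin{theorem}[Information in quadratic measurements]\label{main}
Under Conditions 1--3, an optimal fixed point $V^*$ exists, and
\[
\big|I(x;y)-\Phi(V^*)\big|\le C\delta d,
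\]
where $C$ depends only on $K$.
\end{theorem}

The proof is in Sec.~\ref{pfmain}. Some smallness of $v$ is necessary. If $x$ has independent uniform signs as entries and $y_a=x_a^2/2+\ep_a$, then $v=1$ and $I(x;y)=0$. The fixed points are diagonal, and $\Phi=\sum_j[\cI_{x_1}(1-V_{jj})+V_{jj}^2/4]$ is of order $d$.

For homogeneous noise, formulas of this type were predicted by the replica method \citep[see][]{LKZ} and proved by \citet{Bar16}, \citet{LM} and \citet{Mio}. \citet{Aub} allowed generative priors. The closest results to ours are those of \citet{Ree} and \citet{CMX}. They treat an interaction of fixed size, repeated over all pairs of indices, so the order parameter has fixed dimension. \citet{CMX} also allow higher-order tensors and more abstract conditions on the prior, which we do not cover.

\citet{GKKZ} treat independent noise entries and i.i.d.\ bounded priors. Their matrix of inverse variances must be positive semidefinite, and must be block constant or converge uniformly to a kernel bounded above and below. In the Gaussian channel, Thm.~\ref{main} needs only bounded row sums and small entries. \citet{BR} and \citet{ZM} treat groupwise and separable noise, and \citet{YSL} obtain sharp thresholds for a fixed number of views. None of these models includes an arbitrary transform for each sample. Rotationally invariant noise \citep[e.g.,][]{Chen26} is a different extension, which our model does not contain.

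The last part of our proof combines the convexity argument of \citet{CMX} with the adaptive interpolation of \citet{BM} and \citet{Ree}. Regularization by a weak side channel is also standard \citep{Mou,Bar21,Eld}. The new ingredients are two lemmas. Lemma~\ref{wick} shows that only a subspace of $o(d)$ overlaps matters, whatever the design. Lemma~\ref{selfavg} shows that the posterior covariance concentrates in all the relevant directions at once.

\subsection{The Bayes risk}

To specify a loss, we take a second design $(b'_a,C'_a)$ and ask to predict $s'(x)$ in squared error. Primes denote quantities built from this \emph{test design}. Define
\[
\cR(V)=\ip V{L+\cS(\Sigma)}-\tfrac12\ip V{\cS(V)},
\]
and define $\cR'$ in the same way. The \emph{distance} between two designs is
\[
d^{-1}\|L'-L''\|_*+\sup_{\|F\|_F=1}\|\cS'(F)-\cS''(F)\|_F .
\]
Let $y^h=(y,\sqrt h\,x+g)$ be the data with side information of strength $h$. This is again a model of the form \eqref{quad}, with $L$ replaced by $L+hI$.

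\begin{theorem}[Bayes risk]\label{risk}
Suppose that Condition 1 holds and that both designs satisfy Conditions 2 and 3. There is a function $e:[0,1]\to[0,\infty)$ with $\int_0^1e\le C\sqrt\delta$ for which the following hold.
\begin{enumerate}
\item[(a)] For every $h\in[0,1]$ and every optimal fixed point $V$ of the model $y^h$,
\[
\big\|\E\Cov(x\mid y^h)-V\big\|_*\le e(h)d,\qquad \big|\mmse(s'\mid y^h)-\cR'(V)\big|\le e(h)d.
\]
\item[(b)] Suppose that $s'$ is within distance $\Delta$ of $Ws$ for some matrix $W$ with $\|W\|\le K$. For every $t\in[0,1]$ and every optimal fixed point $V$ of the model $\sqrt t\,s+\ep$,
\[
\big|\mmse(s'\mid \sqrt t\,s+\ep)-\cR'(V)\big|\le \big(e(t)+C\Delta\log d\big)d.
\]
\end{enumerate}
Here $C$ depends only on $K$.
\end{theorem}

The proof is in Sec.~\ref{pfrisk}. When $\delta\to0$, the function $e$ is $o(1)$ outside a set of vanishing measure. Exceptional values must be allowed, because the risk can jump at a phase transition. The range $t\le1$ is no restriction, since $K$ is arbitrary.

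Part (a) applies to every loss and to arbitrarily small $h$. Since side information can only help, it also gives a lower bound on the risk at $h=0$. Some condition like the one in (b) is needed for equality. Suppose that the priors are symmetric, and that two groups of samples observe disjoint sets of coordinates. The relative sign of the two groups is then unidentifiable, while weak side information can reveal it.

\subsection{The transformed spiked model}\label{back}

In model \eqref{bil}, put $d=nr+\dim u$. With side information, we also observe $\sqrt h\,z_i+g_i$ and $\sqrt h\,u+g$. The formula of Sec.~\ref{formula} is then applied with $hI$ added to every argument of $\cI$ and $\cV$.

\begin{theorem}[Transformed spiked model]\label{spiked}
Suppose that $u$ and each $z_i-\E z_i$ satisfy Condition 1, and that $\|\E z_i\|\le K$. Suppose that for all $i$,
\begin{equation}\label{cond}
\sum_k\|A_{ik}\|^2\le Kv^2,\qquad \big\|(\tr A_{ik}A_{il}^\top)_{k,l}\big\|\le K,\qquad \Big\|\sum_{j,k}A_{jk}^\top A_{jk}\Big\|\le K,
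\end{equation}
and that the $B_{ik}$ satisfy the same bounds. Then Step 4 has a solution, and there is a function $e$ with $\int_0^1e\le C\sqrt\delta$ such that:
\begin{enumerate}
\item[(a)] $|I(z,u;Y)-\Phi|\le C\delta d$.
\item[(b)] With side information $h$, the Bayes risk for $(X_1,\dots,X_n)$ is within $e(h)d$ of \eqref{out}.
\item[(c)] Suppose that $B_{ik}=W_iA_{ik}$ with $\|W_i\|\le K$, and multiply all $A_{ik}$ in the data and in the formula by $\sqrt t$. Then, without side information, the Bayes risk is within $e(t)d$ of \eqref{out}.
\end{enumerate}
\end{theorem}

The proof is in Sec.~\ref{pfspiked}. In model \eqref{ltsm}, condition \eqref{cond} holds with $v^2=r/p$ whenever $\|A_i\|$, $\ell_k$ and $n/p$ are bounded. Thus the transforms are otherwise arbitrary, and any rank $r=o(p/\log^{40}p)$ is allowed.

Transforms of rank $q\ll p$ are covered after multiplying them by $(p/q)^{1/2}$, provided that their total $\sum_iA_i^\top A_i$ then has norm $O(p)$. For fixed $r$ this gives $v^2=1/q$, so $q$ need only exceed a power of $\log d$. Part (c) covers the denoising of $A_iX_i$, and also deconvolution with filters that are bounded below.

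\section{Missing data and discrete heterogeneity}\label{apps}

\subsection{Missing data}

For randomly missing entries, the unobserved part of the signal can also be handled without side information.

\begin{cor}[Missing data]\label{missing}
Consider model \eqref{ltsm} with data $Y_i=\sqrt t\,A_iX_i+\ep_i$, fixed $r$ and $\ell_k$, priors as in Thm.~\ref{spiked}, and $p/n\to\gamma\in(0,\infty)$. Let $A_i$ retain coordinate $j$ with probability $\pi_{ij}\ge1/K$, independently over $i$ and $j$. With probability tending to one over the $A_i$, the Bayes risk for $(X_1,\dots,X_n)$ equals \eqref{out} up to $o(n)$, for all $t\in[0,1]$ outside a set of measure $o(1)$.
\end{cor}

The proof is in Sec.~\ref{pfspiked}. The probabilities $\pi_{ij}$ need no structure, and they need not converge.

\subsection{Two conformations}

Let $Y_i=z_iA_iu+\ep_i$ with $u\sim N(0,I)$, and put $D_i=A_i^\top A_i$. If the scores are uniform signs, Step 3 becomes
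\[
m_i=\varphi\big(\tr[D_iQ(I+Q)^{-1}]\big),\qquad Q=\sum_jm_jD_j,\qquad \varphi(s)=\E\tanh(s+\sqrt s\,g).
\]
Pinsker's inequality gives $\varphi(s)\le2\cI_{z_1}(s)\le\log(1+s)$. Hence $m\le\log(1+Hm)$ entrywise, where $H_{ij}=\tr D_iD_j$. If $\|H\|\le1$, the only solution is $m=0$, and \eqref{out} is the risk of predicting zero.

A rare conformation behaves differently. Let $z_i$ be a standardized two-valued variable with entropy $\mathsf h$, and put $\bar D=\sum_iD_i$. The solution $m=0$ has $\Phi=\frac12\tr\bar D$. On the other hand, conditioning on the scores gives
\[
I(z,u;Y)\le n\mathsf h+\tfrac12\log\det(I+\bar D).
\]
Suppose that $d=O(n)$, $\delta\to0$ and $\tr\bar D-\log\det(I+\bar D)\ge cn$. If $\mathsf h<c/4$, then Step 4 selects a nonzero solution for large $n$, even when $\|H\|<1$. The two score distributions have the same covariance, so the optimal risk is not a function of second moments. This effect is known for $A_i=I$ \citep{Mio}. The formula quantifies it for arbitrary transforms.

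\section{Conclusion}

We determined the information and the Bayes risk in the linearly transformed spiked model, without commutativity and without Gaussian priors. The same formula governs every system of weak quadratic measurements in Gaussian noise.

Several problems remain. One is to characterize the designs and losses for which side information is unnecessary. Another is to treat non-Gaussian noise, or latent transforms drawn from a set whose entropy grows. It would also be interesting to know whether $v\to0$ alone suffices in Thm.~\ref{main}, with no logarithmic factor.

\section{Proofs}

Throughout, $C$ denotes a constant that depends only on $K$ and may change from line to line. All the quantities compared in the theorems are at most $Cd$ in size, so we may assume $\delta\le1$.

We use the following facts about Gaussian channels \citep{PP,RPD}. Let $w$ have finite moments of all orders. Then $\cI_w$ is concave and continuously differentiable on the positive semidefinite cone, with gradient $\cV_w/2$. The function $\cV_w$ is decreasing in the semidefinite order, and
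\[
\frac{d}{dh}\tr\cV_w(hI)=-\E\|\Cov(w\mid\sqrt h\,w+g)\|_F^2 .
\]
Observing $Aw+g$ is equivalent to observing $w$ at signal-to-noise matrix $A^\top A$. These matrices add over observations with independent noise.

\subsection{Proof of Thm.~\ref{main}}\label{pfmain}

We first state three lemmas, which are proved in Secs.~\ref{pfvar}--\ref{pfselfavg}. For $V\in\cD$ define
\[
J(V)=\sup_{Q\succeq0}\big\{\cI_x(Q)-\tfrac12\ip QV\big\},\qquad \Psi(V)=J(V)+\tfrac12\cR(V).
\]

\begin{lem}[Variational form]\label{var}
We have $\Psi=\Phi$ at every fixed point, and $\Psi$ attains its minimum over $\cD$ at a fixed point. This remains true if $\cS$ is replaced by any self-adjoint linear map that preserves positive semidefiniteness.
\end{lem}

\begin{lem}[Risk and error covariance]\label{wick}
Let $\cY$ be any random observation, and put $\Gamma=\Cov(x\mid\cY)$ and $V=\E\Gamma$. Let $\gamma^2=d^{-1}\E\|\Gamma\|_F^2$ and $\kappa=d^{-1}\E\|\cS(\Gamma-V)\|_*$. For all $\tau\in[v,1]$,
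\begin{equation}\label{wickbd}
\big|\mmse(s\mid\cY)-\cR(V)\big|\le Cd\log d\,\Big(\tau+\frac{v+v\gamma+\kappa}{\tau}\Big).
\end{equation}
\end{lem}

\begin{lem}[Concentration of the posterior covariance]\label{selfavg}
Let $\Gamma_h=\Cov(x\mid y^h)$ and $V_h=\E\Gamma_h$. For any test design satisfying Conditions 2 and 3,
\[
\int_0^1\E\|\cS'(\Gamma_h-V_h)\|_*\,dh\le Cv^{1/5}d\log d .
\]
\end{lem}

The derivative formula above, applied to the posterior given $y$, shows that
\begin{equation}\label{thermal}
\int_0^1\E\|\Gamma_h\|_F^2\,dh\le\tr\Sigma\le Cd .
\end{equation}
Apply Lemma~\ref{wick} to the test design with $\cY=y^h$ and $\tau=v^{1/10}$, and integrate. By \eqref{thermal} and Lemma~\ref{selfavg},
\begin{equation}\label{key}
\int_0^1\big|\mmse(s'\mid y^h)-\cR'(V_h)\big|\,dh\le C\delta^2d .
\end{equation}

Now let $I(t,Q)$ be the information about $x$ in $(\sqrt t\,s+\ep,\,Q^{1/2}x+g)$, and let $V(t,Q)$ be the error covariance of $x$. The Gaussian channel facts, applied to $w=(s,x)$, show that $I$ is jointly concave. Moreover $\nabla_QI=V(t,Q)/2$, and $2\partial_tI$ is the Bayes risk for $s$. For $t\le1$ and $\|Q\|\le C$, these data form a model of type \eqref{quad} satisfying our conditions with a larger constant. So \eqref{key}, with test design $s$, gives
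\begin{equation}\label{hj}
\frac1\delta\int_0^\delta\big|2\partial_tI(t,Q+hI)-\cR(V(t,Q+hI))\big|\,dh\le C\delta d .
\end{equation}
We also have $0\le I(t,Q+hI)-I(t,Q)\le Chd$. By Lemma~\ref{var}, it is enough to compare $I(x;y)$ with $\min\Psi$.

\textbf{Lower bound.} By \eqref{hj}, there is $h\in(0,\delta]$ such that $V=V(1,hI)$ satisfies $\partial_tI(1,hI)\ge\cR(V)/2-C\delta d$. By concavity, for every $Q\succeq0$,
\[
\cI_x(Q)=I(0,Q)\le I(1,hI)-\partial_tI(1,hI)+\tfrac12\ip V{Q-hI}.
\]
Subtract $\ip QV/2$ and take the supremum over $Q$. This gives $\Psi(V)\le I(x;y)+C\delta d$.

\textbf{Upper bound.} Let $\bar I(t,Q)$ and $\bar V(t,Q)$ be the averages of $I(t,Q+hI)$ and $V(t,Q+hI)$ over $h\in[0,\delta]$. The function $\cR$ need not be concave, but it satisfies Jensen's inequality along this average. Indeed, write $E_{hh'}=V(t,Q+hI)-V(t,Q+h'I)$. This matrix is positive or negative semidefinite, so
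\[
\cR(\bar V)-\frac1\delta\int_0^\delta\cR(V(t,Q+hI))\,dh=\frac1{4\delta^2}\int_0^\delta\!\!\int_0^\delta\ip{E_{hh'}}{\cS(E_{hh'})}\,dh\,dh'\ge0 .
\]
With \eqref{hj} this gives $\partial_t\bar I\le\cR(\bar V)/2+C\delta d$.

Fix $V\in\cD$, and let $Q_\theta$, $\theta\in[0,1]$, solve
\[
Q_0=0,\qquad \dot Q_\theta=\cQ\Big(\frac{V+\bar V(1-\theta,Q_\theta)}2\Big).
\]
The right side is continuous, positive semidefinite and of norm at most $C$. Extend it to all symmetric $Q$ by evaluating it at the positive part of $Q$. Peano's theorem then gives a solution, and $0\preceq Q_\theta\preceq CI$.

Since $\cR$ is quadratic with gradient $\cQ$, we have $\ip{\bar V-V}{\dot Q_\theta}=\cR(\bar V)-\cR(V)$. Therefore
\[
\frac d{d\theta}\Big[\bar I(1-\theta,Q_\theta)-\tfrac12\ip{Q_\theta}V\Big]
=-\partial_t\bar I+\tfrac12\cR(\bar V)-\tfrac12\cR(V)\ge-\tfrac12\cR(V)-C\delta d .
\]
Integrating, we obtain
\[
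I(x;y)\le\cI_x(Q_1)-\tfrac12\ip{Q_1}V+\tfrac12\cR(V)+C\delta d\le\Psi(V)+C\delta d .
\]
Together the two bounds give
\begin{equation}\label{minpsi}
\big|I(x;y)-\min_{\cD}\Psi\big|\le C\delta d,
\end{equation}
which proves the theorem.

\subsection{Proof of Lemma~\ref{var}}\label{pfvar}

If $Q\succeq0$ and $V=\cV_x(Q)$, concavity shows that $Q$ attains the supremum defining $J(V)$. Also $\cR(V)-\ip{\cQ(V)}V=\ip V{\cS(V)}/2$. Hence $\Psi=\Phi$ at fixed points.

The function $J$ is convex, lower semicontinuous and nonnegative, with $J(\Sigma)=0$. So the minimizers of $\Psi$ form a nonempty compact set. Choose a minimizer $V$ of least trace, and put $Q=\cQ(V)$ and $V'=\cV_x(Q)$. We show that $V'=V$.

Compare $V$ with $(1-\theta)V+\theta V'$, use the convexity of $J$, and let $\theta\downarrow0$. This gives
\[
J(V)+\tfrac12\ip QV\le J(V')+\tfrac12\ip Q{V'}=\cI_x(Q).
\]
So $Q$ also attains the supremum defining $J(V)$. Differentiating at $Q$ in positive semidefinite directions shows that $E=V-V'\succeq0$.

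Next, $J(V')=J(V)+\ip QE/2$ and $\cR(V')=\cR(V)-\ip QE-\ip E{\cS(E)}/2$. Thus
\[
\Psi(V')=\Psi(V)-\tfrac14\ip E{\cS(E)}\le\Psi(V).
\]
So $V'$ is a minimizer, and the choice of $V$ forces $E=0$. We used only that $\cS$ is self-adjoint and preserves positive semidefiniteness.

\subsection{Moment bounds}

Let $\|w\|_\cS=\|\cS(ww^\top)\|^{1/2}$. This is the operator norm of $[C_1w,\dots,C_Nw]$, so it is a seminorm.

Let $T(x_1,x_2,w_1,w_2)$ be a four-linear form on $\R^d$ that is symmetric in $x_1,x_2$. Define a random matrix $P_T$ by
\[
w_1^\top P_Tw_2=\tfrac12\big[T(x,x,w_1,w_2)-\E\, T(x,x,w_1,w_2)\big].
\]
A \emph{flattening} of $T$ is the matrix obtained by dividing its four indices into row and column indices. Let $\alpha(T)$ be the largest operator norm among the flattenings $(w_1x_1\,|\,w_2x_2)$, $(w_1\,|\,x_1x_2w_2)$ and $(w_2\,|\,x_1x_2w_1)$.

\begin{lem}[Moments]\label{mom}
Under Conditions 1--3, the following hold for $k\ge2$.
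\begin{enumerate}
\item[(a)] $\|\Sigma\|\le C$. For every linear map $\mathcal T$ from matrices to a Euclidean space, $\E\|\mathcal T(xx^\top-\Sigma)\|^2\le C\|\mathcal T\|_{HS}^2$, where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.
\item[(b)] The $L^k$ norms of $\|x\|$ and $\|x\|_\cS$ are at most $C\sqrt{d+k}$ and $C\sqrt{\log d+k}$.
\item[(c)] $(\E\|P_T\|^2)^{1/2}\le C\alpha(T)\log d$.
\item[(d)] For $1$-Lipschitz $\phi$, the $L^k$ norm of $\phi(x)-\E\phi(x)$ is at most $C(\sqrt k+(kd)^{1/4})$.
\end{enumerate}
\end{lem}

\begin{proof}
By \citet[Thm.~2]{MS}, the sum of a bounded vector and a standard Gaussian is a Lipschitz image of a standard Gaussian, with a constant depending only on the bound. Applying this block by block, we may write $w=x+g$ as $G(\xi)$, where $\xi$ is standard Gaussian and $G$ is $C$-Lipschitz.

The Maurey--Pisier inequality \citep[Thm.~2.2]{Pis} states that
\[
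\E f\big(\psi(\xi)-\E\psi(\xi)\big)\le\E f\big(\tfrac\pi2D\psi(\xi)\xi'\big)
\]
for convex $f$ and vector-valued locally Lipschitz $\psi$, where $\xi'$ is an independent copy of $\xi$. Given $\xi$, the vector $DG(\xi)\xi'$ is Gaussian with covariance at most $C^2I$. Hence $\E f(x)\le\E f(w)\le\E f(Cg)$ for convex $f$.

Now let $\beta$ be a symmetric vector-valued bilinear map. The centered variable $\beta(x,x)-\E\beta(x,x)$ is the conditional expectation of $\beta(w,w)-\E\beta(w,w)$ given $x$. Apply Jensen's inequality, then the Maurey--Pisier inequality, then the linear comparison just proved. With $g'$ an independent copy of $g$, this gives
\begin{equation}\label{dec}
\E f\big(\beta(x,x)-\E\beta(x,x)\big)\le\E f\big(C\beta(w,g')\big)\le\E f\big(C\beta(g,g')\big).
\end{equation}
Part (a) and the bound on $\|x\|$ follow from these two comparisons.

For $d_1\times d_2$ matrices $F_j$, the matrix Khintchine inequality \citep[Thm.~4.1.1]{Tro} bounds the $L^k$ norm of $\|\sum_jg_jF_j\|$ by a constant times
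\[
\sqrt{k+\log(d_1+d_2)}\;\max\Big(\Big\|\sum_jF_jF_j^\top\Big\|,\Big\|\sum_jF_j^\top F_j\Big\|\Big)^{1/2}.
\]
To bound $\|g\|_\cS$, rotate the list of the $C_a$ so that at most $d^2$ of them are nonzero. This does not change $\cS$. For $[C_1g,\dots,C_Ng]$, the two sums above are $\cS(I)$ and the Gram matrix of Condition 3. This proves (b).

For (c), by \eqref{dec} it is enough to bound $T(g,g',\cdot,\cdot)$. We iterate the Khintchine inequality, as in \citet{HP}. Applying it in $g$ leaves the flattenings $(w_1x_1\,|\,w_2)$ and $(w_1\,|\,w_2x_1)$ of $T(\cdot,g',\cdot,\cdot)$. Applying it to each of these in $g'$ leaves the three flattenings in $\alpha(T)$, together with $(w_1x_2\,|\,w_2x_1)$. By symmetry, the last has the same norm as $(w_1x_1\,|\,w_2x_2)$.

For (d), condition on one type of block at a time. Gaussian concentration gives the term $\sqrt k$. There are at most $d$ bounded blocks, and changing $j$ of them changes $\phi$ by at most $2K\sqrt j$. By the bounded differences inequality, the Hamming distance to a set of probability at least $1/2$ exceeds $j$ with probability at most $2e^{-j^2/2d}$. So $\phi$ deviates from its median by more than $u$ with probability at most $4e^{-u^4/Cd}$. This gives the term $(kd)^{1/4}$.
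\end{proof}

\subsection{Proof of Lemma~\ref{wick}}\label{pfwick}

A hat denotes conditional expectation given $\cY$. Put $M=\E\hat x\hat x^\top=\Sigma-V$. We show that
\begin{equation}\label{goal}
\E\|\hat s\|^2=\ip LM+\tfrac12\ip M{\cS(M)}
\end{equation}
up to the error in \eqref{wickbd}. This is enough. Taking $\cY=x$, for which $\Gamma=0$ and $M=\Sigma$, gives the same formula for $\E\|s\|^2$, and subtraction gives \eqref{wickbd}.

\textbf{Step 1: reduction to a quadratic form.} Let $q_a$ be the centered quadratic part of $s_a$, and let $P=\sum_aq_aC_a$. Since $\E P=0$,
\begin{equation}\label{expand}
\E\|\hat s\|^2=\ip LM+2\,\E\,\hat x^\top\sum_aq_ab_a+\tfrac12\E\ip P{\hat x\hat x^\top+\Gamma}.
\end{equation}
By Conditions 2 and 3,
\begin{equation}\label{hs}
\|\cS\|_{HS}^2=\sum_{a,a'}\ip{C_a}{C_{a'}}^2\le Kv^2\tr\cS(I)\le Cv^2d .
\end{equation}
Lemma~\ref{mom}(a) gives $\E\|P\|_F^2\le Cv^2d$. It also gives
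\[
\E\Big\|\sum_aq_ab_a\Big\|^2\le C\sum_{a,a'}\ip{C_a}{C_{a'}}b_a^\top b_{a'}\le Cv^2\tr L .
\]
So the second term of \eqref{expand} is at most $Cvd$ in size, and $|\E\ip P\Gamma|\le Cv\gamma d$. It remains to evaluate $\E\,\hat x^\top P\hat x$.

\textbf{Step 2: the structured part of $P$.} Let $(\lambda_j,F_j)$ be the eigenvalues and orthonormal eigenmatrices of $\cS$ on $\R^{d\times d}$. We have $P=P_T$, where
\[
T(x_1,x_2,w_1,w_2)=\sum_a(x_1^\top C_ax_2)(w_1^\top C_aw_2)=\sum_j\lambda_j(w_1^\top F_jx_1)(w_2^\top F_jx_2).
\]
Computing the squared Frobenius norm of $T(\cdot,\cdot,w,\cdot)$ from both expressions gives
\begin{equation}\label{flat}
\sum_j\lambda_j^2\|F_j^\top w\|^2=\sum_{a,a'}\ip{C_a}{C_{a'}}\,w^\top C_aC_{a'}w\le Kv^2\,w^\top\cS(I)w\le Cv^2\|w\|^2 .
\end{equation}

Let $\sum_j^\tau$ denote a sum restricted to $|\lambda_j|>\tau$. Let $T_1$ be the spectral sum for $T$ with this restriction, and let $T_2$ be $T_1$ with $x_1$ and $x_2$ exchanged. We claim that the remainder $T_0=T-T_1-T_2$ satisfies $\alpha(T_0)\le C\tau$. This is an analogue of the weak regularity lemma of \citet{FK}.

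By \eqref{flat}, the flattenings that isolate $w_1$ or $w_2$ have norm at most $Cv$ for each of $T,T_1,T_2$. The flattening $(w_1x_1\,|\,w_2x_2)$ of $T-T_1$ has norm at most $\tau$ by construction. For $T_2$, note that \eqref{flat} implies
\begin{equation}\label{small}
\Big\|{\sum_j}^\tau|\lambda_j|F_jF_j^\top\Big\|\le Cv^2/\tau\le C\tau .
\end{equation}
The flattening $(w_1x_1\,|\,w_2x_2)$ of $T_2$ is the bilinear form $\sum_j^\tau\lambda_j\tr(U_1^\top F_jU_2^\top F_j)$ in matrices $U_1,U_2$. By Cauchy--Schwarz and \eqref{small}, its size is at most
\[
{\sum_j}^\tau|\lambda_j|\,\|U_1^\top F_j\|_F\|U_2^\top F_j\|_F\le C\tau\|U_1\|_F\|U_2\|_F .
\]
This proves the claim.

We now have
\[
P={\sum_j}^\tau\lambda_jF_jxx^\top F_j^\top-{\sum_j}^\tau\lambda_jF_j\Sigma F_j^\top+P_{T_0}.
\]
The middle term has norm at most $C\tau$ by \eqref{small}. The norm of the last term is at most $C\tau\log d$ in $L^2$, by Lemma~\ref{mom}(c). Put $R=\hat xx^\top$, so that $\E R=M$. Using $\E\|\hat x\|^4\le Cd^2$, we get
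\[
\Big|\E\,\hat x^\top P\hat x-{\sum_j}^\tau\lambda_j\E\ip{F_j}R^2\Big|\le C\tau d\log d .
\]
Split each second moment into a squared mean and a variance. The squared means sum to $\ip M{\cS(M)}$, up to $\tau\|M\|_F^2\le C\tau d$. For the variances, use $|\lambda_j|\le\lambda_j^2/\tau$. Thus
\begin{equation}\label{step2}
\big|\E\,\hat x^\top P\hat x-\ip M{\cS(M)}\big|\le C\tau d\log d+\tau^{-1}\E\|\cS(R-M)\|_F^2 .
\end{equation}

\textbf{Step 3: fluctuations of the overlaps.} With $\tilde x=x-\hat x$, write
\[
R-M=\E[xx^\top-\Sigma\mid\cY]+\hat x\tilde x^\top-(\Gamma-V).
\]
We bound the image of each term under $\cS$. For the first term, Jensen's inequality, Lemma~\ref{mom}(a) and \eqref{hs} give a mean squared norm of at most $Cv^2d$.

For the second term, $\|\cS(\hat x\tilde x^\top)\|_F^2=\tilde x^\top U\tilde x$, where
\[
U=\sum_{a,a'}(\hat x^\top C_aC_{a'}\hat x)\,C_aC_{a'}\succeq0 .
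\]
The Gram matrix of the vectors $C_a\hat x$ has norm $\|\hat x\|_\cS^2$ and trace at most $K\|\hat x\|^2$. Hence $\|U\|\le K\|\hat x\|_\cS^2$ and $\tr U\le Cv^2\|\hat x\|^2$. Jensen's inequality and Lemma~\ref{mom}(b) give $\E\|U\|_F^2\le Cv^2d\log d$. Since $U$ is a function of $\cY$,
\[
\E\|\cS(\hat x\tilde x^\top)\|_F^2=\E\ip\Gamma U\le Cv\gamma d\sqrt{\log d}.
\]

For the third term, let $Z=\|\cS(\Gamma-V)\|$. Since $0\preceq\Gamma\preceq\E[xx^\top\mid\cY]$, we have $Z\le C+\E[\|x\|_\cS^2\mid\cY]$. Lemma~\ref{mom}(b), with $k$ of order $\log d$, gives $\E[Z^2;\,Z>C\log d]\le1/d$ for a suitable $C$. Use $\|\cdot\|_F^2\le Z\|\cdot\|_*$ when $Z\le C\log d$, and $\|\cdot\|_F^2\le dZ^2$ otherwise. This gives
\[
\E\|\cS(\Gamma-V)\|_F^2\le C\kappa d\log d+1 .
\]

Since $1\le v^2d$, the three bounds give $\E\|\cS(R-M)\|_F^2\le C(v+v\gamma+\kappa)d\log d$. Inserting this in \eqref{step2} proves \eqref{goal}.

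\subsection{Proof of Lemma~\ref{selfavg}}\label{pfselfavg}

\textbf{Step 1: truncation.} By Lemma~\ref{mom}(b), we can choose $C_0$ depending only on $K$ so that
\[
\cG=\{x:\|x\|^2\le C_0d,\ \|x\|_\cS^2\le C_0\log d\}
\]
has probability at least $1-d^{-10}$. Let $\tilde\Gamma_h$ be the posterior covariance when the prior is conditioned on $\cG$. The law of total covariance gives
\[
\|\Gamma_h-\tilde\Gamma_h\|_*\le3\,\E\big[(C_0d+\|x\|^2)1_{x\notin\cG}\mid y^h\big],
\]
and the right side has mean at most $C$. The laws of $y^h$ under the two priors differ by at most $d^{-10}$ in total variation, and $\|\tilde\Gamma_h\|_*\le C_0d$.

Also $\|\cS'(E)\|_*\le K\|E\|_*$ for symmetric $E$. Finally, centering at the mean increases an expected norm by at most a factor of two, compared with any other constant center. It is therefore enough to prove the lemma for the conditioned prior. We use that prior from now on, and drop the tildes. The bound \eqref{thermal} still holds.

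\textbf{Step 2: concentration of the information density.} Let $f(x)$ consist of the measurements $b_a^\top x+x^\top C_ax/2$, together with $Q^{1/2}x$ for some $0\preceq Q\preceq2I$. We have $x^\top C_ax-x'^\top C_ax'=(x-x')^\top C_a(x+x')$. So $f$ is $C\sqrt{\log d}$-Lipschitz on $\cG$, and $\|f\|\le\rho:=C\sqrt{d\log d}$ there.

The information density of the observation $f(x)+\ep$ is
\[
\iota=\ip\ep{f(x)}+\tfrac12\|f(x)\|^2-\Lambda(f(x)+\ep),\qquad \Lambda(y)=\log\E\,e^{\ip y{f(x)}-\|f(x)\|^2/2}.
\]
The function $\Lambda$ is $\rho$-Lipschitz. Hence $\iota$ is $2\rho$-Lipschitz in $\ep$, and $\E[\iota\mid x]$ is $C\sqrt d\log d$-Lipschitz on $\cG$. Extend the latter function to $\R^d$ with the same constant. The conditioned prior has density at most $2$ with respect to the original one. Gaussian concentration and Lemma~\ref{mom}(d) therefore give
\begin{equation}\label{dens}
\|\iota-\E\iota\|_{L^k}\le C\sqrt d\log d\,\big(\sqrt k+(kd)^{1/4}\big).
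\end{equation}

\textbf{Step 3: one direction.} Put $\eta=v^{1/5}$, and fix $h\in[0,1]$ and $0\preceq A\preceq I$. Let $\cI^y$ and $\cV^y$ denote the functions $\cI$ and $\cV$ for the posterior law of $x$ given the realized $y^h$. Then
\[
j_A:=\cI^y(\eta A)=\tfrac12\int_0^\eta\ip A{\cV^y(\theta A)}\,d\theta,\qquad \cV^y(\eta I)\preceq\cV^y(\theta A)\preceq\Gamma_h .
\]
It follows that
\begin{equation}\label{onedir}
\big|\ip A{\Gamma_h}-2j_A/\eta\big|\le D_h:=\tr\big(\Gamma_h-\cV^y(\eta I)\big).
\end{equation}
The error $D_h$ does not depend on $A$. Its mean is $\tr(V_h-V_{h+\eta})$, so $\int_0^1\E D_h\,dh\le C\eta d$.

By the chain rule, $j_A=\E[\iota_1-\iota_0\mid y^h]$. Here $\iota_0$ is the information density of $y^h$, and $\iota_1$ is that of $y^h$ together with a fresh observation $(\eta A)^{1/2}x+g$. By Jensen's inequality, $j_A-\E j_A$ also satisfies \eqref{dens}.

\textbf{Step 4: all directions.} Let $\mathcal A=\{\cS'(B)/K:0\preceq B\preceq I\}$. Its elements satisfy $0\preceq A\preceq I$, and
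\[
\|\cS'(\Gamma_h-V_h)\|_*\le2K\sup_{A\in\mathcal A}|\ip A{\Gamma_h-V_h}| .
\]
Let $G$ be a $d\times d$ matrix of independent standard Gaussians. By \eqref{hs} for the test design,
\[
\E\sup_{A\in\mathcal A}\ip GA\le\sqrt d\;\E\|\cS'(G)\|_F\le Cvd .
\]
Let $\mathcal N$ be a maximal subset of $\mathcal A$ that is $\eta\sqrt d$-separated in Frobenius norm. Sudakov's inequality bounds $\eta\sqrt{d\log|\mathcal N|}$ by a constant times this expectation. Hence $k:=2+\log|\mathcal N|\le Cv^{8/5}d$. Applying \eqref{dens} with this $k$ gives
\[
\E\max_{A\in\mathcal N}|j_A-\E j_A|\le|\mathcal N|^{1/k}\max_{A\in\mathcal N}\|j_A-\E j_A\|_{L^k}\le Cv^{2/5}d\log d .
\]
Every element of $\mathcal A$ is within $\eta\sqrt d$ of $\mathcal N$. So \eqref{onedir} yields
\[
\E\sup_{A\in\mathcal A}|\ip A{\Gamma_h-V_h}|\le C\eta^{-1}v^{2/5}d\log d+2\,\E D_h+\eta\sqrt d\;\E\|\Gamma_h-V_h\|_F .
\]
Integrate over $h$ and use \eqref{thermal}. Each term is at most $Cv^{1/5}d\log d$, which proves the lemma.

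\subsection{Proof of Thm.~\ref{risk}}\label{pfrisk}

We use only that $V\in\cD$ satisfies $\Psi(V)\le\min\Psi+C\delta d$ for the model in question. This holds for optimal fixed points by Lemma~\ref{var}.

In part (a), let $w=x$ and $\lambda=h$, and include $y$ in the data. In part (b), let $w=s$ and $\lambda=t$, with no other data. Let $I[S]$ be the information about $x$ when $w$ is observed at signal-to-noise matrix $S$. Let $\mathcal E(\lambda)$ be the error covariance of $w$ at $S=\lambda I$. In both cases $\tr\mathcal E(0)\le Cd$.

Put $\eta=\sqrt\delta$, and take $\lambda\in[\eta,1]$ and $0\preceq A\preceq I$. The models with $S=\lambda I\pm\eta A$ satisfy our conditions with a larger constant. Their functions $\Psi$ differ from that of $S=\lambda I$ by $\pm\eta\cR_A/2$, where $\cR_A$ is the function $\cR$ of the design $A^{1/2}w$. So \eqref{minpsi} gives
\[
I[\lambda I\pm\eta A]\le I[\lambda I]\pm\tfrac\eta2\cR_A(V)+C\delta d .
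\]
The gradient formula and the monotonicity of the error covariance give
\[
I[\lambda I+\eta A]-I[\lambda I]\ge\tfrac\eta2\ip A{\mathcal E(\lambda+\eta)},\qquad I[\lambda I]-I[\lambda I-\eta A]\le\tfrac\eta2\ip A{\mathcal E(\lambda-\eta)} .
\]
Combining these bounds,
\begin{equation}\label{sand}
\big|\cR_A(V)-\ip A{\mathcal E(\lambda)}\big|\le\tr\big(\mathcal E(\lambda-\eta)-\mathcal E(\lambda+\eta)\big)+C\eta d .
\end{equation}
The right side does not depend on $A$ or $V$, and its integral over $[\eta,1]$ is at most $C\eta d$. For $\lambda<\eta$ we use the trivial bound $Cd$.

\textbf{Part (a).} Here $\cR_A(V)=\ip AV$. Taking the supremum over $A$ in \eqref{sand} gives the bound in nuclear norm. On $\cD$ the gradient of $\cR'$ has operator norm at most $C$, so $\cR'$ is $C$-Lipschitz in nuclear norm. The bound on the risk now follows from \eqref{key}.

\textbf{Part (b).} Taking $A=W^\top W/K^2$ in \eqref{sand} proves the claim for the test design $s''=Ws$. It remains to pass from $s''$ to $s'$. Directly from the definition, $|\cR'-\cR''|\le C\Delta d$ on $\cD$.

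Let $T'$ and $T''$ be the four-linear forms of the two designs. By \eqref{flat}, $\alpha(T'-T'')\le\Delta+Cv$. Subtract the identities \eqref{expand} for the two designs, noting that $\hat x\hat x^\top+\Gamma$ is positive semidefinite with trace $\E[\|x\|^2\mid\cY]$. By Lemma~\ref{mom}(c), for every observation $\cY$,
\[
\big|\E\|\hat s'\|^2-\E\|\hat s''\|^2\big|\le C(\Delta+v)d\log d .
\]
This includes $\cY=x$, so the two Bayes risks differ by at most the same order. Since $v\log d\le\sqrt\delta$, the proof is complete.

\subsection{Proofs of Thm.~\ref{spiked} and Cor.~\ref{missing}}\label{pfspiked}

Let $\mu_i=\E z_i$ and $x=(z_1-\mu_1,\dots,z_n-\mu_n,u)$. This vector satisfies Condition 1. Entry $a$ of $Y_i$ has the form \eqref{quad}, with
\[
b_{ia}=\Big(0,\ \sum_k\mu_{ik}A_{ik}^\top e_a\Big),\qquad C_{ia}=\begin{pmatrix}0&E_{ia}\\E_{ia}^\top&0\end{pmatrix},\qquad E_{ia}=\sum_ke_{ik}\,e_a^\top A_{ik},
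\]
where $e_a$ and $e_{ik}$ are coordinate vectors. The only nonzero block of $L$ is its $uu$ block, which equals $Q_A(\mu_1\mu_1^\top,\dots,\mu_n\mu_n^\top)$.

The $zz$ block of $\cS(F)$ is block diagonal, with blocks $(\tr A_{ik}F_{uu}A_{il}^\top)_{k,l}$. Its $uu$ block is $Q_A$ applied to the $r\times r$ diagonal blocks of $F_{zz}$. The Gram matrix of the $C_{ia}$ is block diagonal, with blocks $2\sum_kA_{ik}A_{ik}^\top$. Hence \eqref{cond} implies Conditions 2 and 3 with a larger constant.

The map $\cS$ sends the off-diagonal blocks $F_{zu},F_{uz}$ to off-diagonal blocks. Its action there is the bilinear form
\[
\sum_{i,k,l}\ip{A_{ik}U_{il}}{A_{il}U'_{ik}}
\]
in two arrays of vectors $U_{il}$ and $U'_{ik}$. By Cauchy--Schwarz and \eqref{cond}, this form has norm at most $Kv^2$.

Let $\cS_0$ be $\cS$ with this action set to zero. It is self-adjoint and preserves positive semidefiniteness. Replacing $\cS$ by $\cS_0$ changes $\Psi$ by at most $Cv^2d$ on $\cD$. By Lemma~\ref{var}, an optimal fixed point $V$ for $\cS_0$ exists. It is a $C\delta d$-approximate minimizer of the original $\Psi$, and its value of $\Phi$ is within $C\delta d$ of $\min\Psi$.

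At a fixed point for $\cS_0$, the matrix $\cQ(V)$ is block diagonal with respect to $z_1,\dots,z_n,u$. By independence, $V$ is then block diagonal too, and $\cI_x$ is a sum over the blocks. Put $m_i=\Omega_i-V_{z_iz_i}$ and $M=\Sigma_u-V_{uu}$. The fixed point equation becomes Steps 2 and 3 of Sec.~\ref{formula}, and $\Phi$ becomes the expression in Step 4. For the test design built from the $B_{ik}$,
\[
\cR'(V)=\ip{V_{uu}}{Q_B(\Omega)}+\ip{\Sigma_u-V_{uu}}{Q_B(\Omega-m)},
\]
which equals \eqref{out}. Part (a) of Thm.~\ref{spiked} now follows from \eqref{minpsi}. Parts (b) and (c) follow from Thm.~\ref{risk}, whose proof covers approximate minimizers. In (c) we take $W$ block diagonal with blocks $W_i$, so that $\Delta=0$.

For Cor.~\ref{missing}, take $v=p^{-1/2}$, and let $W$ multiply each observed entry by $\pi_{ij}^{-1/2}$. Let $\Xi_{ij}=\pi_{ij}^{-1}1\{(i,j)\text{ observed}\}-1$. The $n\times p$ matrix $\Xi$ has independent, centered and bounded entries, so $\|\Xi\|=O(\sqrt p)$ with probability tending to one.

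Compare the design $Ws$ with the design consisting of all entries of the $X_i$. By the block formulas above, the difference of their maps $\cS_0$ acts on the $r\times r$ blocks of individual samples and coordinates through $\Xi/p$ and $\Xi^\top/p$, up to bounded factors. The difference of their matrices $L$ is obtained by applying the same map to $(\mu_i\mu_i^\top)_i$. The off-diagonal actions have norm $O(1/p)$. Hence $\Delta=O(p^{-1/2})$. Thm.~\ref{risk}(b) and Markov's inequality for $e$ complete the proof.

\end{document}
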